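\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\cc}{\tilde\sigma}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\title{Frobenius groups and gaps in the symmetric crosscap spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The {\sl symmetric crosscap number\/} of a finite group is the least genus of a closed non-orientable surface on which it acts faithfully. The value $3$ does not occur, and it has been an open problem whether any other positive integer is omitted. We show that there are infinitely many such gaps: $8883$ is one of them, and there are at least $cX/(\log X)^3$ up to $X$, for some $c>0$ and all large $X$. We also show that the gaps have density $0$, and that $699$, the least value previously undecided, is not a gap.
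\end{abstract}

\section{Introduction}

The {\sl symmetric crosscap number\/} $\cc(G)$ of a finite group $G$ is the least genus of a closed non-orientable surface on which $G$ acts faithfully. A positive integer is a {\sl gap\/} if it is not of the form $\cc(G)$. May~\cite{May} proved that $3$ is a gap, and a natural problem is to decide whether there are any others. Etayo and Mart\'{\i}nez~\cite{EM1,EM2} showed that every gap is congruent to $3$ mod~$(12)$. Bacelo, Etayo and Mart\'{\i}nez~\cite{BEM} found further necessary conditions, leaving $699$ as the least candidate. As far as we know, no second gap has been found. Here we show that there are infinitely many.

The method has a parallel in Jones's characterisation of the generalised Paley maps~\cite[\S5]{Jon}. There, cyclic stabilisers force a primitive group of map automorphisms to be a Frobenius group of affine transformations of a finite field, and the non-faithful actions are studied as cyclic coverings. In our situation the Euler characteristic forces the odd Sylow subgroups to be cyclic, so the group is assembled from such Frobenius groups, together with at most one non-abelian simple factor. Generating sets can then be described by their fixed points on finite fields, and altered so as to reduce the genus.

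After some preliminaries in \S 2, we use central extensions of Frobenius groups in \S 3 to show that $699$ and almost all other integers are symmetric crosscap numbers. The groups we need are described in \S 4. Theorem~5.1 shows that, for suitable primes $p$ and $q$, the equation $\cc(G)=pq+2$ forces $pq$ to have one of two special forms. In \S 6 we deduce that $8883$ is a gap (Theorem~6.1), and that the number of gaps up to $X$ is at least a constant multiple of $X/(\log X)^3$ (Theorem~6.2).

The use of Sylow subgroups and the Gorenstein--Walter theorem for surfaces of odd characteristic goes back to work of Breda d'Azevedo, Nedela and \v Sir\'a\v n on regular maps~\cite{BNS}. It has been developed in~\cite{CGS,CPS,HLZZ,LT}, the last of these dealing with characteristic $-pq$. Those papers concern maps, whereas here every type of quotient orbifold must be considered. Arbitrary actions exist in every genus, so the restrictions have to come from minimality.

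\section{Actions on non-orientable surfaces}

For background, see~\cite{BEGG}. Let $G$ act faithfully on a closed non-orientable surface $S$ of genus $N+2$, so that $\chi(S)=-N$. The quotient is an orbifold $Q$, whose underlying surface $|Q|$ has $\chi(|Q|)\leq 1$. A {\sl cone\/} of period $m$ has a cyclic stabiliser of order $m$. A {\sl corner\/} of period $n$ has a dihedral stabiliser of order $2n$, and the corners divide the boundary into {\sl sides}, each fixed by a reflection. Put $\lambda(m)=1-1/m$, and define the {\sl cost\/} of such a cone or corner to be $\lambda(m)$ or $\frac12\lambda(n)$ respectively. The Riemann--Hurwitz formula states that
\[N=|G|\mu,\qquad\mbox{where}\quad \mu=-\chi(|Q|)+\mbox{(sum of the costs)}.\]
If $\mu>0$ then $\mu\geq 1/84$. We will often use the inequality $\lambda(mn)\leq\lambda(m)+\lambda(n)$.

Actions with quotient $Q$ correspond to epimorphisms from the orbifold fundamental group $\Gamma$ onto $G$ which are injective on the stabilisers. The surface is non-orientable if and only if the orientation-preserving subgroup $\Gamma^+$ maps onto $G$; this is automatic if $N$ is odd. An action is {\sl minimal\/} if $N+2=\cc(G)$. Cyclic and dihedral groups act on the projective plane, so they have $\cc(G)=1$.

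We write $(m_1,\ldots,m_a;n_1,\ldots,n_s)$ for a disc with cones of periods $m_i$ and corners of periods $n_j$. In this case $\Gamma$ has generators $x_1,\ldots,x_a,c_0,\ldots,c_s$ and relations
\[x_i^{m_i}=c_j^2=(c_{j-1}c_j)^{n_j}=1,\qquad c_s=c_0^{\,x_1\cdots x_a}.\]
Let $I$ denote the subgroup generated by the involutions of $G$. If $Q$ has a boundary, then $G/I$ is generated by the rotations at the cones of period at least $3$, together with $1-\chi(|Q|)$ further elements, which we call {\sl handles}.

\begin{lemma}
If $G$ is generated by elements $x,y$ of orders $m,n\geq 2$, then it acts on a non-orientable surface with $\mu=1-1/m-1/n$.
\end{lemma}

\pf If $xy$ has even order, use the disc $(m,n;-)$ and send $c_0$ to the involution in $\langle xy\rangle$. Otherwise use a projective plane with two cones, where the long relation is $xyd^2=1$, and send $d$ to a square root of $(xy)^{-1}$. In each case $x$ and $y$ lie in the image of $\Gamma^+$. \epf

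Let $L$ be the least common multiple of the orders of the stabilisers, and let $h=|G|/L$. Then $L\mu$ is an integer, and $N=h\cdot L\mu$. If an odd prime $\ell$ does not divide $h$, then the Sylow $\ell$-subgroups of $G$ are cyclic, and their order divides a period. Throughout, $T$ denotes a Sylow $2$-subgroup of $G$, and the Klein four-group $V_4$ is regarded as dihedral.

\begin{lemma}
If $N$ is odd then $T$ is cyclic or dihedral. If $T$ is cyclic and non-trivial then $Q$ has a boundary, all corners have odd period, and the number of cones of period divisible by $|T|$ is odd. If $T$ is dihedral then the number of corners of period divisible by $|T|/2$ is odd.
\end{lemma}

\pf Suppose that $|G|$ is even. Modulo $2$, the integer $|G|\mu$ is the sum of the indices of the stabilisers of the cones and of the corners of even period. This gives all the assertions except the existence of a boundary. An involution has an odd number of isolated fixed points, since $\chi(S)$ is odd. A double covering of closed surfaces has an even number of branch points, so the involution must also fix a circle. \epf

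\section{Examples}

The following groups are central extensions of the Frobenius groups $C_p\rtimes C_a$, like those in~\cite[\S5]{Jon}. Some special cases of this result were already known (see~\cite{BEM}).

\begin{prop}
Let $a=3$ and $3\nmid s$, or let $a=4$ and $s\equiv 2$ {\rm mod}~$(4)$. Let $p\equiv 1$ {\rm mod}~$(a)$ be a prime not dividing $s$, and let $G=C_p\rtimes C_{as}$, where a generator of $C_{as}$ induces an automorphism of order $a$. Then $\cc(G)=2+p((a-1)s-1)$.
\end{prop}

\pf The group $C_{as}$ has an element of order $a$ acting non-trivially on $C_p$. Thus $G$ has generators of orders $as$ and $a$, and Lemma~2.1 gives an action of the stated genus, with $\mu<1-1/a$.

Now take a minimal action. The group $G$ has at most one involution, which is central, so there are no corners. Every non-central element has order at least $a$. If $\chi(|Q|)\leq 0$, then $\chi(|Q|)=0$ and all the cone rotations are central. Then $G/Z(G)\cong C_p\rtimes C_a$ is abelian or is generated by elements with $d_1^2d_2^2=1$. This is impossible, since it has trivial centre and is not dihedral.

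Thus $|Q|$ is a disc or a projective plane. There are at least two non-central cone rotations, since $G/Z(G)$ is not cyclic, and a third cone would give $\mu\geq 5/6$. Let the two periods be $m,n\geq a$. The conjugates of the two rotations generate $\Gamma^+$, so $as$ divides ${\rm lcm}(m,n)$. Either $a$ divides both $m$ and $n$, or $p$ divides one of them, so $mn\geq a^2s$. Hence $1/m+1/n\leq 1/a+1/(as)$, as required. \epf

\noindent{\bf Example 3.1.} Taking $a=4$, $p=41$ and $s=6$ gives $\cc(C_{41}\rtimes C_{24})=2+41\cdot 17=699$.

\begin{cor}
The set of gaps has density $0$.
\end{cor}

\pf By~\cite{EM1,EM2} a gap has the form $N+2$ with $N\equiv 1$ mod~$(12)$. Let $N=pM$ for a prime $p\not\equiv 11$ mod~$(12)$. If $p\equiv 1$ mod~$(3)$ put $a=3$ and $s=(M+1)/2$, and if $p\equiv 5$ mod~$(12)$ put $a=4$ and $s=(M+1)/3$. Proposition~3.1 applies unless $p$ divides $M+1$. For each such prime $p$ the gaps therefore avoid $p-1$ classes mod~$(p^2)$, and $\prod_p(1-(p-1)/p^2)=0$. \epf

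\section{Groups with cyclic odd Sylow subgroups}

In this section the Sylow subgroups of $G$ for odd primes are cyclic, and $T$ is cyclic (possibly trivial) or dihedral. Let $O$ be the largest normal subgroup of odd order. By Burnside's transfer theorem and the Gorenstein--Walter theorem~\cite{GW}, $G/O$ is isomorphic to $T$, to $A_7$, or to a group between $PSL_2(f)$ and $P\Gamma L_2(f)$ for an odd prime power $f$. Our hypothesis excludes $A_7$ and forces $f$ to be prime. Thus $G/O\cong T$, $PSL_2(f)$ or $PGL_2(f)$.

\begin{lemma}
There is a normal subgroup $R$ with $R\cap O=1$, such that $R=1$ if $G/O\cong T$, while otherwise $R\cong V_4$ for $f=3$ and $R\cong PSL_2(f)$ for $f\geq 5$. Moreover
\[G/R=K\rtimes H,\qquad H=C\times\overline T,\]
where $K$ and $C$ are cyclic of coprime odd orders $k$ and $t$, and $\overline T$ is a $2$-group, of order at most $2$ if $R\neq 1$. The group $H$ acts on each non-trivial Sylow subgroup $K_\ell$ of $K$ by a non-trivial character $\chi_\ell$ of order dividing $\ell-1$.
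\end{lemma}

\pf The chief factors of $G$ within $O$ have prime order, so $G'$ centralises them. If $G/O\not\cong T$, let $R$ be generated by the $2$-elements of $G'$. By coprime action $R$ centralises $O$, so $R$ is a central extension of $V_4$ or $PSL_2(f)$ by the group $R\cap O$ of odd order. Since $R$ is generated by $2$-elements, and the multiplier of $PSL_2(f)$ has order $2$ for primes $f\geq 5$, we have $R\cap O=1$.

In all cases $G/R$ has a normal $2$-complement with cyclic Sylow subgroups, so it is supersoluble. Its derived group is therefore nilpotent, with a cyclic Hall $2'$-subgroup $K$. By Burnside's theorem a cyclic Sylow subgroup is either contained in the derived group or meets it trivially. Hence $K$ is a Hall subgroup of $G/R$, with a complement $H$ for which $H'$ is a $2$-group. The remaining assertions follow. \epf

Thus $G$ acts on each $K_\ell$ by affine transformations with linear part $\chi_\ell$. On the quotient $F_\ell$ of $K_\ell$ it induces a primitive Frobenius group. An element $g$ with $\chi_\ell(g)=1$ is a translation of $K_\ell$. Any other element has a unique fixed point, and its image in $G/R$ has order coprime to $\ell$. These affine actions may be prescribed independently for the different primes $\ell$. By the Schur--Zassenhaus theorem, {\sl a subgroup of $G/R$ which maps onto $H$ is the whole group if and only if it has no fixed point on any $F_\ell$}. Note also that $G/I$ maps onto $C$, and is cyclic if and only if $\overline T$ acts non-trivially on every $K_\ell$.

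\begin{lemma}
{\rm(a)} Any generating pair $\overline x,\overline y$ of $H$ lifts to a generating pair $x,y$ of $G/R$, in which the order of $x$ is that of $\overline x$ multiplied by $\prod_{\chi_\ell(\overline x)=1}|K_\ell|$, and similarly for $y$.

\noindent{\rm(b)} If $G/O\cong A_4$, then any generating pair of $G/R$ lifts to one of $G$, with at most one of the orders doubled and otherwise no change.

\noindent{\rm(c)} $G$ is generated by two elements. If $R\neq 1$, $G/O\not\cong A_4$ and $G/I$ is cyclic, then one of them can be taken to be an involution.
\end{lemma}

\pf (a) For each $\ell$, one of the two elements has $\chi_\ell\neq 1$. Let it fix $0$, and let the other move $0$ on $F_\ell$.

(b) Here $G=R\rtimes G/R$, and the same argument applies with $R$ regarded as the field $F_4$.

(c) By (a) and (b) we may assume that $R\neq 1$ and $G/O\not\cong A_4$. Apply (a) to generators $\overline x$ of $C$ and $\overline y$ of $\overline T$; the lift of $\overline y$ has order at most $2$ if $G/I$ is cyclic. Now $G$ is a fibre product of $G/R$ and $G/O$. We can therefore lift this pair further, so that the images in $G/O$ are an element of order $f$ and an involution moving its fixed point on the projective line. The resulting subgroup maps onto $G/O$ and $G/R$. It meets $R$ in a normal subgroup of $G$, which is non-trivial since $|\overline T|\leq 2$. As $R$ is a minimal normal subgroup, the pair generates $G$. \epf

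\section{Characterisation of minimal actions}

Let $p,q\equiv 11$ mod~$(12)$ be primes with $47\leq p<q<2p$. We call them {\sl independent\/} if there is no orbifold with $\chi(|Q|)\leq 1$ and $0<\mu<2$ for which
\begin{itemize}
\item $L\mu\in\{1,q\}$, and $L$ is divisible by $p$ or by an odd prime factor of $p-1$, or
\item $L\mu\in\{1,p\}$, and $L$ is divisible by $q$ or by an odd prime factor of $q-1$.
\end{itemize}
This is a purely numerical condition. A positive integer is {\sl powerful\/} if it is divisible by the square of each of its prime factors.

\begin{thm}
Let $p$ and $q$ be independent primes with $N=pq\equiv 1$ {\rm mod}~$(8)$. If $\cc(G)=N+2$ for some finite group $G$, then one of the following holds:

{\rm(i)} $N=mn-m-n$ with $3<n<m$, where $n=n_0k_0$ and $m_0\mid m$ for some powerful numbers $m_0,n_0$ and some integer $k_0\leq m_0$;

{\rm(ii)} $N=n(2ab-a-b)-ab$, where $a$ and $b$ are odd and coprime, $ab>1$, and there is some $e\geq 2$ with $2^e\mid n$ and $a,b<2^e$.
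\end{thm}

\pf We fix a minimal action of $G$, and note that $N\equiv 1$ mod~$(24)$ and $L\mu\in\{1,p,q,N\}$. We call a prime {\sl smooth\/} if it divides $h$.

Suppose that $p$ is smooth, so that $L\mu\in\{1,q\}$. If $p\mid L$ then $\mu\leq q/p<2$, against independence. Hence $p\nmid L$, and the Sylow $p$-subgroups have order $p$. The same applies to $q$, so \S 4 applies to $G$. Lemmas~2.1 and~4.2 give $\mu<1$. By independence, no odd prime factor of $p-1$ divides $|G|=hL$ when $p$ is smooth. In that case $\chi_p$ has order $2$ if $p\mid k$. Moreover $p\nmid|R|$: otherwise either $f=p$ and $(p-1)/2$ divides $|G|$, or $f\geq 2p-1$ and $|R|>168p^2>84N$. Again the same applies to $q$.

\begin{lemma}
Suppose that $|Q|$ is a disc and $\ell$ is smooth. Then $\ell\mid k$. Call a cone or side\/ {\rm inverting} if its generator has $\chi_\ell=-1$. The number of inverting cones, plus the number of maximal arcs of inverting sides, is at least $2$; here an arc is not counted if it is the whole boundary.
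\end{lemma}

\pf The cone rotations generate $C$, so $\ell\nmid t$ and hence $\ell\mid k$. No period is divisible by $\ell$. Thus non-inverting generators act trivially on $F_\ell$, and adjacent inverting sides have the same fixed point. If some side is not inverting, each inverting cone or arc supplies one fixed point, and these cannot all coincide. If all sides are inverting, their common fixed point is fixed by $x_1\cdots x_a$, so it is fixed by $G$ unless two cones are inverting. \epf

\begin{lemma}
If $T$ is cyclic then {\rm(i)} holds.
\end{lemma}

\pf Here $G=K\rtimes H$ with $H$ cyclic, and $G$ is neither cyclic nor dihedral. We first show that $h=1$, and that $Q$ is a disc or projective plane with two cones and no corners.

Suppose that $|G|$ is odd. Since $0<\mu<1$, the orbifold $Q$ is a projective plane with two cones or a Klein bottle with one. In the second case $G$ is generated by the rotation, of order $m$, and one other element, so Lemma~2.1 improves on $\mu=1-1/m$. In the first case the two rotations generate $G$, so $t\mid L$. No $\chi_\ell$ has order $2$, so $h=1$.

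Now let $|G|$ be even. Let $c$ be the involution in $H$, and let $x$ be a cone rotation of order $m$ divisible by $|T|$. If $|Q|$ is a disc with at most two cones then $h=1$. Indeed, all sides have conjugate reflections, so by Lemma~5.2 a smooth prime requires two inverting cones. The inverting cones are those of period divisible by $|T|$, and their number is odd by Lemma~2.2.

Suppose that $G/I$ is cyclic, so that $c$ inverts $K$, and let $s=|H|\geq 4$. A generator of $H$ and a conjugate of $c$ give an action with quotient $(s;k)$ and
\[\mu_0=\frac12-\frac1s-\frac1{2k},\qquad N_0=\frac s2(k-1)-k.\]
If $4\mid s$ then $T$ acts faithfully on each $K_\ell$, so $k\equiv 1$ mod~$(4)$. Thus $N_0\equiv 3$ mod~$(4)$ in all cases, and so $\mu<\mu_0<1/2$. It follows that $|Q|$ is a disc. Some cone has period at least $3$ since $G\neq I$. Hence there is either one cone, or two cones and no corners, and $h=1$. If $x$ is the only cone rotation, it maps to a generator of $H$ and has order $s$. The corners then cost at least $\frac12\lambda(k)$, giving $\mu\geq\mu_0$, a contradiction.

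Suppose that $G/I$ is not cyclic. Since $\mu<1$, either $\chi(|Q|)=0$ and there is just one cone, or $|Q|$ is a disc with exactly two cones of period at least $3$. A further cone would give $(2,3,3;-)$, $(2,3,4;-)$ or $(2,3,5;-)$, with $L\mu=5$, $11$ or $29$. Thus $G/I$ is generated by $x$ and one other element $y$. If $K_1$ is the subgroup of $K$ inverted by $c$, then $x$ and $y$ generate $G/K_1$. Also $\chi_\ell(x)\neq 1$ for each $\ell$ dividing $|K_1|$, so after multiplying $y$ by an element of $K_1$ we have $G=\langle x,y\rangle$. Lemma~2.1 gives $\mu<1-1/m$. This excludes $\chi(|Q|)=0$, and it excludes corners, which cost at least $1/3$.

We now have rotations $x,y$ of orders $m\geq n$, with $|G|={\rm lcm}(m,n)$ and $\mu=1-1/m-1/n$. By Lemma~2.1 they maximise $1/m+1/n$ among all generating pairs. If $m$ and $n$ had a common prime factor, we could replace $x$ or $y$ with a proper power without changing the least common multiple. Hence they are coprime, $|G|=mn$ and $N=mn-m-n$.

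Write $H=H_x\times H_y$, where the factors are generated by the images $\overline x$ and $\overline y$. Write $K=K_x\times K_y$, where $K_x=K\cap\langle x\rangle$ and $K_y=K\cap\langle y\rangle$. Then $H_x$ centralises $K_x$, and $H_y$ centralises $K_y$. We apply Lemma~4.2(a) to three other generating pairs of $H$.

First, suppose that a Sylow subgroup $\Pi$ of $H_x$ acts non-trivially on some $K_\ell$. Multiplying $\overline y$ by a generator of $\Pi$ replaces $n$ with at most $n|\Pi|/|K_\ell|$, so
\begin{equation}
|\Pi|\geq|K_\ell|\geq\ell.\tag{5.1}
\end{equation}
The prime dividing $|\Pi|$ divides $\ell-1$, so $|\Pi|$ is not prime. The same holds for $H_y$. Thus the product $m_0$ of the orders of these subgroups $\Pi\leq H_x$ is powerful. Secondly, multiplying $\overline y$ by a generator of their product replaces $n$ with $|H_y|m_0$, so $k_0:=|K_y|\leq m_0$. Thirdly, a Sylow subgroup of $H_y$ centralising $K$ could be transferred from $y$ to $x$, increasing $1/m+1/n$. There is therefore no such subgroup, and $n_0:=|H_y|$ is powerful.

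Finally $n=n_0k_0\neq 2$, since $k_0$ is odd. If $n=3$ then $k_0=3$, so $(5.1)$ gives $4\mid m$ and $N=2m-3\equiv 5$ mod~$(8)$, which is false. \epf

\begin{lemma}
If $G/O\cong T$ is dihedral then {\rm(ii)} holds.
\end{lemma}

\pf Let $T=\langle u,v\rangle$ have order $2^{e+1}$, where $u$ and $v$ are involutions, and let $z=(uv)^{2^{e-1}}$. Each side has {\sl class\/} $u$, $v$ or $z$, according to the conjugacy class of its reflection in $G/O$. The corners of period divisible by $2^e$ are the $(u,v)$-corners if $e\geq 2$, and all the corners between different classes if $e=1$. By Lemma~2.2 some boundary component has an odd number of them, so it has corners of all three kinds $(u,v)$, $(v,z)$ and $(z,u)$.

We choose one of each kind and call them {\sl basic}. Their periods are divisible by $2^e$, $2$ and $2$, so they cost at least $1-2^{-e-1}\geq 3/4$. If $G/I$ were not cyclic, the cones and handles needed to generate it would give $\mu\geq 3/4+1/3>1$. Thus $K=K_u\times K_v\times K_w$, where $K_u$ is centralised by $u$ and inverted by $v$, the reverse holds for $K_v$, and both $u$ and $v$ invert $K_w$. Let $k_u,k_v,k_w$ be the orders of these factors. If $e=1$ the three factors play symmetric roles. If $k_v=1$ then Lemma~4.2(a) gives a generating pair containing an involution, so $\mu<1/2$. The same holds if $k_u=1$, or if $e=1$ and $k_w=1$.

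We construct another action, on a surface whose quotient is a disc with one cone and two corners. Let $x,c_0,c_1$ have images $ug,u,v$ in $H$, where $g$ generates $C$. On each Sylow subgroup of $K_u$, let $c_1$ fix $0$ and let $x$ send $0$ to $1$. On $K_v$ and $K_w$ let $x$ fix $0$, and let those $c_j$ which act non-trivially fix $1$. These elements generate $G$, and the periods divide $2tk_u$, $2^e$ and $2^ek_w$. The surface is non-orientable, since $x$ and $c_0$ have the same image in $G/O$. Hence
\begin{equation}
E:=\mu+\frac1{2^{e+1}}\;\leq\;1-\frac1{2tk_u}-\frac1{2^{e+1}k_w},\tag{5.2}
\end{equation}
and likewise with $k_v$ in place of $k_u$.

In particular $E<1$, so $|Q|$ is a disc, and $E$ is the total cost in excess of $1-2^{-e-1}$. There is at most one cone, and if $t>1$ there is one, of period divisible by $t$. An odd prime $\ell$ can divide the period of a corner only if both of its sides invert $K_\ell$. By Lemma~5.2,
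\begin{quote}
$(*)$ a smooth prime requires a cone of even period, or two non-basic corners between different classes.
\end{quote}
Either alternative gives $E\geq 1/2$. If $h=N$ then $1/L=\mu\geq 1/2-2^{-e-1}$, so $L=4$ and $e=t=1$. In all other cases there is at most one smooth prime.

\smallskip
\noindent{\sl Case 1: $e=t=1$.} There is an action with quotient $(-;2k_u,2k_v,2k_w)$: on each factor of $K$, let the two inverting sides fix $0$ and $1$. It has
\[E_0=\tfrac14\bigl(\lambda(k_u)+\lambda(k_v)+\lambda(k_w)\bigr),\qquad N_0=2k-k_uk_v-k_vk_w-k_wk_u\equiv 3\ {\rm mod}\,(4).\]
In the given action, let $j$ be the odd part of a period. A corner of even period costs $\frac14+\frac14\lambda(j)$, and a cone of even period costs $\frac12+\frac12\lambda(j)$; here $j$ divides one of $k_u,k_v,k_w$. A corner of odd period costs $\frac12\lambda(j)$, and $j$ involves at most two of these numbers. A cone of odd period costs $\lambda(j)$. If $h=1$ it follows that $E\geq E_0$, so $N=N_0$, which is false. Removing the smooth primes from $k_u,k_v,k_w$ decreases $E_0$ by less than $1/2$, whereas $(*)$ contributes a further $1/2$ to $E$. So if $h>1$ then $E>E_0$, against minimality.

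\smallskip
\noindent{\sl Case 2: $e=1$, $t>1$.} There is a cone of period $m\geq 3$. The quotient is not $(3;2,2,2)$, which has $L\mu=5$, and every other possibility has $\mu>1/2$. Hence $k_u,k_v,k_w>1$, and two of them have prime factors $\ell,\ell'$ dividing $L$.

If the quotient is not $(m;2,2,2)$ then $E\geq\lambda(m)+1/6$, so $m=t\in\{3,5\}$. Then $\ell$ and $\ell'$ divide corner periods, adding more than $1/3$ to $E$, which is impossible. Thus the quotient is $(m;2,2,2)$ and $\ell\ell'\mid m$. The rotation centralises $K_\ell$ and $K_{\ell'}$, so $m$ is odd. By $(*)$ we have $h=1$, so $N=3m-4\equiv 2$ mod~$(3)$, again a contradiction.

\smallskip
\noindent{\sl Case 3: $e\geq 2$.} By symmetry we may assume that $k_u$ has no smooth prime factor. Since $z$ centralises $K$, the only corners whose periods can involve $k_u$ are the $(v,v)$-corners, and similarly for $k_v$ and the $(u,u)$-corners.

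Suppose that there is a cone, of period $m$. If $k_u=1$ or $k_v=1$ then $\mu<1/2$, so $m=2$ and $t=1$, contradicting $(5.2)$. Thus $k_u,k_v>1$. If $k_u\nmid m$ then some $(v,v)$-corner costs at least $1/3$. This forces $m=2$ and $t=1$, and then $E\geq\frac12+\frac12\lambda(k_u)$, against $(5.2)$. So $tk_u\mid m$, and $(5.2)$ gives $m=tk_u$, which is odd. A prime factor of $k_v$ now requires a $(u,u)$-corner of period at least $3$, or else two extra corners by $(*)$. In either case $E\geq 1$, which is false.

There is therefore no cone, and $t=1$. A smooth prime would give $E\geq\frac12+\frac12\lambda(k_u)$ by $(*)$, so $h=1$. Put $a=k_u$, $b=k_v$ and $n=2^ek_w$. Write $k_w=j_0j_1j_2$, assigning each of its maximal prime power factors to a $(u,v)$-, $(v,v)$- or $(u,u)$-corner whose period it divides. Then, with $M=\max(2^e,a,b)$,
\[2\mu\;\geq\;2-\frac1{2^ej_0}-\frac1{aj_1}-\frac1{bj_2}\;\geq\;2-\frac1{2^e}-\frac1a-\frac1b+\frac{\lambda(k_w)}{M}.\]
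If $M=a$ this contradicts the version of $(5.2)$ involving $k_v$, and similarly if $M=b$. Thus $a,b<2^e$ and $2\mu\geq 2-1/a-1/b-1/n$.

This bound is attained by an action with quotient $(-;2,b,n,a,2)$, omitting any period $1$. Its sides have images $z,u,u,v,v$ in $T$. The two $u$-sides have fixed points $0$ and $1$ on $K_v$, as do the two $v$-sides on $K_u$. On $K_w$ the $u$-sides fix $0$ and the $v$-sides fix $1$. The resulting surface has odd characteristic $ab-n(2ab-a-b)$, so this equals $-N$. Finally $ab>1$ since $N>0$. \epf

\begin{lemma}
$G/O\not\cong A_4$.
\end{lemma}

\pf Otherwise $I=R\cong V_4$, all corners have period $2$, and their number is odd. If $G/R$ is cyclic, of order $t$, there is an action with quotient $(t;2)$ and $\mu_0=1/4-1/t$. Since $\mu\leq\mu_0$, the given quotient is a disc with one cone and one corner. The period of the cone is divisible by $t$, so $\mu=\mu_0$ and $N=t-4\equiv 2$ mod~$(3)$, which is false.

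If $G/R$ is not cyclic then, since $\mu<1$, it is generated by two rotations of orders $m,n\geq 3$ with $\mu\geq 5/4-1/m-1/n$, or by a rotation of order $m\geq 3$ and a handle with $\mu\geq 5/4-1/m$. In each case Lemmas~4.2(b) and~2.1 give a smaller value of $\mu$. \epf

\begin{lemma}
$G/O$ is not isomorphic to $S_4$, or to $PSL_2(f)$ or $PGL_2(f)$ with $f\geq 5$.
\end{lemma}

\pf Suppose that it is. We first find three distinct singular points $P_1,P_2,P_3$, where $P_1$ is a corner of period divisible by $|T|/2$.

If $f\geq 5$, let $f\equiv\eta=\pm1$ mod~$(4)$. Every element of $PGL_2(f)$ has order dividing $f-\eta$, $f$ or $f+\eta$. No prime factor of $|R|$ is smooth, so there are points $P_2$ and $P_3$ with periods divisible by $f$ and by a prime factor of the odd number $(f+\eta)/2$ respectively. The three costs are at least $1/4$, $2/5$ and $1/3$.

If $G/O\cong S_4$, the two sides at $P_1$ have opposite signs in $S_4$, so there is another corner $P_2$ with this property. There is also a point $P_3$ of period divisible by $3$. The rotations at $P_1$ and $P_2$ invert $K_3$, so $P_3$ is distinct from them. The three costs are at least $3/8$, $1/4$ and $1/3$.

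In either case $\mu\geq-1/24$. The group $G/I$ has order coprime to $6$ and to $|R|$. It is generated by the handles and by the cones whose periods are not coprime to $|G/I|$. Each of these raises our lower bound by at least $14/25$: a handle adds $1$, a new cone adds at least $4/5$, and a cone at $P_2$ or $P_3$ has period at least $25$ or $15$. Thus $\mu>1/2$ if $G/I\neq 1$, and $\mu>1$ if $G/I$ is not cyclic. By Lemmas~4.2(c) and~2.1 it follows that $G=I$. So either $G=PSL_2(f)$, or $G$ is a fibre product of $PGL_2(f)$ and the dihedral group $G/R$ of order $2k$.

Let $G/O\cong S_4$. Lift $(12)(34)$, $(12)$ and $(23)$ to involutions of $G$, the first lying in $R$ and the other two generating $G/R$. This gives an action with quotient $(-;2,k,4)$, with $\mu_0=1/8-1/(2k)$ and $N_0=k-4$. Since $\mu<1/8$, the given quotient is a triangle with corners $P_1,P_2,P_3$. It has one inverting arc, so $h=1$ by Lemma~5.2, and $k$ divides the period of $P_3$. Hence $\mu=\mu_0$ and $N=k-4\equiv 2$ mod~$(3)$, a contradiction.

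Now let $f\geq 5$, and put $n_1=(f-\eta)/2$ or $f-\eta$ as $G/O$ is $PSL_2(f)$ or $PGL_2(f)$. Each maximal prime power factor of $n_1$, $f$ and $(f+\eta)/2$ divides a period, and factors of different numbers require different points. Thus
\begin{equation}
2\mu\geq 1-\frac1{n_1}-\frac1f-\frac2{f+\eta},\tag{5.3}
\end{equation}
which gives $\mu>1/4$ for $f\geq 11$. The group $PSL_2(f)$ has generators of orders $2$ and $3$. So if $G=PSL_2(f)$ then $\mu\leq 1/6$, whence $f\leq 7$ and $N\leq 28$, which is false.

Let $G/O\cong PGL_2(f)$ with $f\geq 7$. This has a maximal dihedral subgroup $D$ of order $2(f+1)$ (see~\cite[\S II.8]{Hup}), generated by involutions $a\in PSL_2(f)$ and $b\notin PSL_2(f)$. Outside $PSL_2(f)$ there are $(f-\eta)/2\geq 4$ involutions commuting with $a$, and at most two of them lie in $D$. Choose one, $c$, not in $D$. Lift $a$ to $R$, and lift $b$ and $c$ to involutions generating $G/R$. We obtain an action whose quotient is a triangle with two of its periods equal to $2$ and $f+1$. The surface is non-orientable, since $a$ lies in the perfect group $R$. Hence $\mu<1/4-1/(2f+2)$. This contradicts $(5.3)$, which for $f=7$ gives $\mu\geq 67/336>3/16$.

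Finally let $G/O\cong PGL_2(5)\cong S_5$. Lift $(1234)$ and $(45)$ to elements of orders $4$ and $2$ generating $G/R$. They give an action with quotient $(4;3k)$, on a surface which is non-orientable since both permutations are odd. Hence $\mu<1/4$. The points $P_i$ now cost at least $3/8+2/5+1/3$, so the given quotient is a triangle. Both sides at $P_2$ are even, since they invert a $5$-cycle, so only one side inverts $K$. No prime factor of $k$ can then divide a period, or be smooth. Thus $G=S_5$ and $N<30$, a contradiction. \epf

Lemmas~5.3 to~5.6 cover all the possibilities for $G/O$, so Theorem~5.1 is proved. \epf

In case (ii) put $D=2ab-a-b$. Since $8\mid nD$ and $N\equiv 1$ mod~$(8)$, we have $ab\equiv 7$ and hence $a+b\equiv 0$ mod~$(8)$. Thus
\begin{equation}
D\equiv 6\ {\rm mod}\,(8).\tag{5.4}
\end{equation}

\section{Gaps}

\begin{thm}
No finite group has symmetric crosscap number $8883$.
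\end{thm}

\pf We have $8881=83\cdot 107\equiv 1$ mod~$(8)$, with $82=2\cdot 41$ and $106=2\cdot 53$. To prove that $83$ and $107$ are independent, we must exclude orbifolds with $L\mu=M$ and $r\mid L$, where
\[M\in\{1,107\},\ r\in\{41,83\}\qquad\mbox{or}\qquad M\in\{1,83\},\ r\in\{53,107\}.\]
The triangle $(-;2,3,n)$ has $L\mu=(n-6)/\gcd(n,6)$, so $n=6+dM$ for some $d\mid 6$. None of these values of $n$ is divisible by $r$.

For any other orbifold, consider the singular points whose periods are divisible by the full power of $r$ in $L$. Let $\kappa$ count them, with weight $1$ for a cone and $1/2$ for a corner. Let $\Sigma$ be the sum of the integers $L/m$ or $L/2n$ over these cones and corners, so that $0<\Sigma\leq L\kappa/r$. Put $\alpha=\mu+\Sigma/L$. This is the value obtained by making their periods infinite, so $M+\Sigma=L\alpha$ is divisible by $r$.

We claim that $\alpha\geq\kappa/4$. If $\kappa\geq 3/2$ this follows from $\alpha\geq\kappa-1$. If $\kappa=1$ it holds because $\alpha>0$ and every cost is at least $1/4$. If $\kappa=1/2$ we may assume that $|Q|$ is a disc. The remaining costs then total more than $1/2$, and hence at least $5/8$, since we have excluded the case of two corners of periods $2$ and $3$.

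Thus $M+\Sigma\geq r\Sigma/4$, so $\Sigma\leq 4M/(r-4)$. This gives $\Sigma<1$ if $M=1$, and $\Sigma<12$ otherwise. However, for $(M,r)=(107,41)$, $(107,83)$, $(83,53)$ and $(83,107)$ the congruence $\Sigma\equiv-M$ mod~$(r)$ gives $\Sigma\geq 16$, $59$, $23$ and $24$. So the primes are independent, and Theorem~5.1 applies with $N=8881$.

In case (i), $(m-1)(n-1)=N+1=2\cdot 4441$ with $4441$ prime, contradicting $3<n<m$. In case (ii) we may assume that $a>b$. If $b=1$ then $(n-1)(a-1)=N+1$ with $n>a$, so $a=3$, contradicting $(5.4)$. Hence $b\geq 3$, $e\geq 3$ and $ab<D$, and $N+ab$ is divisible by $2^{e+1}$.

If $e=3$ then $(a,b)=(5,3)$. If $e=4$ then $ab\equiv 15$ mod~$(32)$, so $(a,b)=(5,3)$ or $(13,11)$. If $e\geq 5$ then $ab\equiv 15$ mod~$(64)$, and $32D\leq N+ab$ gives $ab<D\leq 286$, leaving the same two pairs. They have $D=22$ and $262$, and these do not divide $N+ab=8896$ and $9024$ respectively. \epf

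\begin{thm}
There is a constant $c>0$ such that, for all sufficiently large $X$, there are at least $cX/(\log X)^3$ gaps up to $X$.
\end{thm}

\pf We first record the consequences of Theorem~5.1. In case (i), $N$ lies in the residue class $-n$ modulo $A=m_0(n-1)$. In case (ii), it lies in the class $-ab$ modulo $A=2^eD$. We call these classes {\sl exceptional}. In both cases $A\leq 2N$.

Moreover, {\sl $A$ has an odd prime factor $\ell$ such that $N(N+1)$ is a square, possibly $0$, modulo $\ell$}. In case (i) we have $(m-1)(n-1)=N+1\equiv 2$ mod~$(4)$ and $n>3$, so we can take an odd prime $\ell$ dividing $n-1$. In case (ii), $(5.4)$ provides an odd prime $\ell$ dividing $D$. Modulo $\ell$ we have $a+b\equiv 2ab\equiv-2N$, so $4N(N+1)\equiv(a-b)^2$.

There are $O(Y^{4/5})$ exceptional classes with $A\leq Y$. Indeed, in case (i)
\[k_0\leq\min\Bigl(m_0,\frac{2Y}{m_0n_0}\Bigr)\leq(2Y)^{4/5}m_0^{-3/5}n_0^{-4/5},\]
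and $\sum n^{-s}$, taken over the powerful numbers, converges for $s>1/2$. In case (ii) we have $D\geq 2ab/3$, so the number is $O(\sum_e\min(4^e,2^{-e}Y\log Y))=O(Y^{2/3}\log Y)$. In particular, $\sum A^{-9/10}$ converges when taken over the exceptional classes.

Let $x$ be large, and put $z=\exp\sqrt{\log x}$. Let $\cal P$ be the set of primes $p\equiv-1$ mod~$(24)$ in $(x,2x]$ such that $(p-1)/2$ has no prime factor up to $z$. We use the following standard consequences of the Bombieri--Vinogradov theorem, the fundamental lemma of the sieve and the upper bound sieve (see~\cite[Chapters 2 and 3]{HR}):
\begin{itemize}
\item $|{\cal P}|\asymp x/(\log x)^{3/2}$;
\item for any fixed modulus divisible by $24$, the set $\cal P$ is asymptotically equidistributed among the classes which are $\equiv-1$ mod~$(24)$ and are $\not\equiv 0,1$ modulo each prime $\ell\geq 5$ dividing the modulus;
\item each class modulo $A\leq x^{1/2}$ contains $O(|{\cal P}|A^{-9/10})$ elements of $\cal P$, uniformly.
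\end{itemize}

Almost all pairs of primes in $\cal P$ are independent. To see this, note that an orbifold with $\mu<2$ has fewer than $12$ singular points. A given $L$ therefore yields $O(\tau(L)^{12})$ values of $L\mu$, where $\tau$ is the divisor function. If $L\mu\leq 2x$ then $L\leq 168x$. The sum of $\tau(L)^{12}$ over the multiples $L\leq 168x$ of a prime $r$ is $O(x(\log x)^B/r)$ for an absolute constant $B$. For each $p\in\cal P$ there are $O(\log x)$ odd primes $r$ dividing $p(p-1)$, all greater than $z$. So $L\mu=1$ cannot occur, and only $O(x(\log x)^{B+1}/z)=o(|{\cal P}|)$ values of $q$ are excluded.

For fixed $y$, let $\Omega$ be the set of pairs $(p,q)\in{\cal P}^2$ such that, with $N=pq$, the integer $N(N+1)$ is a quadratic non-residue modulo every odd prime $\ell\leq y$. This condition holds automatically for $\ell=3$. As $x\to\infty$, the residues of $N$ modulo powers of distinct primes become independent. For $\ell\geq 5$, exactly $(\ell-1)/2$ classes mod~$(\ell)$ satisfy the condition, each with limiting probability at least $(\ell-3)/(\ell-2)^2$. It therefore holds with probability at least $4/9$, so $|\Omega|\gg_y|{\cal P}|^2$.

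Any one class mod~$(\ell^i)$ has limiting probability at most $1/((\ell-2)\ell^{i-1})$, and hence at most $4/\ell^i$ within $\Omega$. So the limiting proportion of $\Omega$ for which $N$ lies in a given class mod~$(A)$ is at most $24\cdot 4^{\omega(A)}/A$, where $\omega(A)$ is the number of prime factors of $A$. This is $O(A^{-9/10})$, with a constant independent of $y$. We now fix $y$ so large that these bounds sum to less than $1/2$ over the exceptional classes with $A>y$.

Suppose that $(p,q)\in\Omega$ is an independent pair and $pq+2$ is not a gap. Then $pq$ lies in an exceptional class with $A\leq 8x^2$, and $A>y$ by the property of $\ell$ shown above. By the third sieve estimate and dominated convergence, the classes with $y<A\leq x^{1/2}$ account for less than half of $\Omega$ when $x$ is large. Those with $x^{1/2}<A\leq 8x^2$ contain only $O(x^{19/10})$ integers up to $4x^2$ in total. Hence there are $\gg|{\cal P}|^2\gg x^2/(\log x)^3$ gaps $pq+2\leq 4x^2+2$. \epf

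\noindent{\bf Remarks. 1.} The proofs use the Gorenstein--Walter theorem, but not the classification of finite simple groups, and they need no computer search.

\smallskip
\noindent{\bf 2.} We do not claim that $8883$ is the least gap greater than $3$. Finding that gap remains an open problem, as does finding the true order of growth of the number of gaps.

\end{document}
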